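\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\numberwithin{equation}{section}
\def\proof{\goodbreak\noindent{\sc Proof. }\nobreak}
\def\endproof{\par\nobreak\hbox to \hsize{\hfil\vrule width 5pt height 5pt}\goodbreak\vskip 3pt}
\newcommand{\bT}{\mathbb T}
\newcommand{\bN}{\mathbb N}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{A Short Proof of the Davis and Garsia Inequalities\\ for Dyadic Perturbations of Hardy Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of M\"uller's Davis and Garsia inequalities for dyadic
perturbations of Hardy martingales. An explicit analytic cut-off replaces Brownian
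motion, and one pointwise inequality replaces Bourgain's iteration. Applied to two
coupled copies of the martingale, the same argument gives Bourgain's estimate for the
$L^1$ distance between dyadic and Hardy martingales, without cosine martingales or
the Garnett--Jones inequality.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

After fixing notation we state the theorem of P.~F.~X.~M\"uller \cite{m2} and compare
its known proof with the one given here. Then we turn to its application, the
distance estimate behind Bourgain's embedding of $L^1$ into $L^1/H^1_0$.

\subsubsection*{Notation and Classical Tools}

Let $m$ be normalized Haar measure on the circle $\bT$, and let $H^p_0(\bT)$ be the
space of $H^p$ functions with mean zero. Integrals written without a measure are
taken with respect to $m$. If $g\in H^2_0(\bT)$ and $|w|=1$, then $\int (wg)^2=0$, and
therefore
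\begin{equation}\label{conf}
\|g\|_2=\sqrt2\,\|\Im(wg)\|_2 .
\end{equation}

\paragraph{Martingale norms.}
Martingales $X=(X_k)_{k=1}^n$ are integrable and start at $X_0=0$. We write $\bE_k$
for the conditional expectations of the filtration, $\Delta X_k=X_k-X_{k-1}$,
$X^*=\max_k|X_k|$ and $\|X\|_{L^1}=\bE|X_n|$. Further,
$$
\|X\|_{H^1}=\bE\Big(\sum|\Delta X_k|^2\Big)^{1/2},\quad
\|X\|_{\cP}=\bE\Big(\sum\bE_{k-1}|\Delta X_k|^2\Big)^{1/2},\quad
\|X\|_{\cA}=\bE\sum|\Delta X_k| .
$$
Clearly $\|X\|_{H^1}\le\|X\|_\cA$. From martingale theory we quote only the
inequalities of Burkholder--Gundy and of Davis for complex martingales
\cite{garsia}, both of which are also used in \cite{m2}:
\begin{equation}\label{classical}
\|X\|_{H^1}\le2\|X\|_\cP,\qquad \bE X^*\le C\|X\|_{H^1}.
\end{equation}

\paragraph{Hardy and dyadic martingales.}
The product $\bT^\bN$ carries its Haar measure and the coordinate filtration. A
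martingale $F$ on $\bT^\bN$ is a \emph{Hardy martingale} if
$\Delta F_k(x,\cdot)\in H^1_0(\bT)$ for each $k$ and almost every $x\in\bT^{k-1}$. Put
$$\sigma(\zeta)={\rm sign}\,\Re\zeta,\qquad \sigma_k(x)=\sigma(x_k).$$
A martingale $D$ is \emph{dyadic} if $D_k$ is a function of
$\sigma_1,\dots,\sigma_k$. In that case $\Delta D_k=d_{k-1}\sigma_k$, where $d_{k-1}$
is a function of $\sigma_1,\dots,\sigma_{k-1}$, and $\|D\|_\cP=\|D\|_{H^1}$. We write
$\bE_\cD$ for conditional expectation given all the $\sigma_k$.

\subsubsection*{Davis and Garsia Inequalities under Dyadic Perturbation}

Let $F$ be a Hardy martingale and $D$ a dyadic martingale. Define
\begin{equation}\label{T}
T(H)=\Im\Big[\sum w_{k-1}\Delta H_k\Big],\qquad
w_k=\overline{(F_k-D_k)}/|F_k-D_k|,
\end{equation}
with $w_k=1$ where $F_k=D_k$. The main result of \cite{m2} (Theorems 4.3 and 4.4
there) provides Hardy martingales $G$ and $B$ with $F=G+B$ that satisfy the pointwise
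estimates
\begin{gather}
|\Delta G_k|\le C_0|F_{k-1}-D_{k-1}|,\label{p1}\\
|F_{k-1}-D_{k-1}|+\tfrac14\,\bE_{k-1}|\Delta B_k|\le\bE_{k-1}|F_k-D_k|,\label{p2}
\end{gather}
and the Davis and Garsia inequalities
\begin{gather}
\|B\|_\cA\le C\|F-D\|_{L^1},\label{n1}\\
\|T(G-D)\|_\cP\le C\|F-D\|_{L^1}^{1/2}\|F-D\|_{H^1}^{1/2},\label{n2}\\
\|G\|_\cP\le C\|F\|_{L^1}+C\|D\|_{H^1}.\label{n3}
\end{gather}
The constants are absolute. We prove all five estimates, with $C_0=120$, in
Theorems \ref{decomp} and \ref{dgi}.

\paragraph{Earlier proofs.}
The case $D=0$ is in \cite{m1}, and its vector valued version is in \cite{m3}. In
\cite{m1,m2,m3} the martingale $G$ is obtained by stopping Brownian motion and
projecting back to the circle, and its analyticity comes from a theorem of Varopoulos
\cite{var}. In \cite{m2}, estimate \eqref{p2} is proved in two cases, according to
the size of $\Delta D_k$, with an additional outer function built from hitting
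probabilities. Estimate \eqref{n2} passes through a convexity lemma, a second
distinction of cases, and the iteration principle of Bourgain \cite{b1}. The subject
is also treated in the monograph \cite[Chapter 3]{book}. Our comparisons and theorem
numbers refer to the arXiv versions of the papers.

\paragraph{The present proof.}
There are two ingredients. Neither requires us to separate small from large
perturbations.
\begin{enumerate}
\item One explicit function $q\in H^\infty$ with $|1-q|^2+|q|^2\le1$ both defines
the splitting and proves \eqref{p2}. We put $\Delta B_k=(1-q)^2\Delta F_k$ and test
against $q^2$.
\item If $e$ is a unit vector, the component of $v$ orthogonal to $e$ has squared
length at most $2|v|(|v|-\langle v,e\rangle)$. Summing this bound and applying the
Cauchy--Schwarz inequality gives \eqref{n2}.
\end{enumerate}

\subsubsection*{The Distance Estimate}

The second ingredient works in any dimension. Using it in $\bC^2$, for two copies of
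$F-D$ that share the signs $\sigma_k$, we remove the transform from \eqref{n2}:
\begin{equation}\label{n4}
\|G\|_\cP\le C\|F-D\|_{L^1}^{1/2}\|F-D\|_{H^1}^{1/2}.
\end{equation}
See Theorem \ref{strong}. That theorem leads in a few lines to Bourgain's estimate
\cite{b1}
\begin{equation}\label{dist}
\|D\|_{L^1}\le C\|F-D\|_{L^1}.
\end{equation}
The route from \eqref{n2} to \eqref{dist} in \cite{m2}, which follows \cite{b1},
requires the Garnett--Jones inequality, L\'epingle's inequality and estimates for
cosine martingales (see also \cite{m4}). None of these is needed here. The transfer of
\eqref{dist} from $\bT^\bN$ to $\bT$, which completes the embedding theorem, is in
\cite[p.~697]{b1} and \cite[Appendix II]{m2}. We add nothing to that step.

\paragraph{Sources of the ideas.}
Cut-offs made from the reciprocal of a Herglotz integral, and polynomials in them, are
standard in the interpolation theory of Hardy spaces developed by Bourgain, Kislyakov
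and Xu; see \cite{kis,kx}. Testing against an analytic function with odd imaginary
part, so that $\sigma$ contributes little, is taken from \cite{m2}, which builds on
\cite{b1}. Also from \cite{m2} are the bound \eqref{b} and the short deductions of
\eqref{n1} and \eqref{n3}. Bounding a square function by a maximal function times a
telescoping sum is a familiar device, in the spirit of \cite{garsia}. The principle
that increments which cannot concentrate on a real line force $H^1$ estimates is known
from Janson's theorem \cite{janson}. What we believe to be new is the double use of
$q$, the direct proof of the transform estimate, and the application of two copies to
\eqref{dist}.

\paragraph{Organization:}
Section \ref{mt} contains the martingale estimate and Section \ref{trunc} the analytic
one. Section \ref{davis} combines them to prove \eqref{p1}--\eqref{n3}, and then treats
\eqref{n4} and \eqref{dist}. The Appendix, which is not used elsewhere, shows that the
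argument also covers the particular stopping time decomposition of \cite{m2}.

\section{Martingale Transforms}\label{mt}

Let $X$ be a martingale with values in Euclidean space $\bR^d$, on any filtered
probability space. Choose adapted unit vectors $e_k$ with $X_k=|X_k|e_k$. Let $Q_k$ be
the orthogonal projection onto $e_k^\perp$, and put
$$Q(Y)=\sum Q_{k-1}\Delta Y_k .$$

\begin{theor}\label{transform}
Suppose that $X=Y+B$, where $Y$ and $B$ are martingales and
\begin{equation}\label{hyp}
|\Delta Y_k|\le A\,\bE_{k-1}|X_k|,\qquad k\le n .
\end{equation}
Then
$$\|Q(Y)\|_\cP^2\le4(1+A)\big(\|X\|_{L^1}+\|B\|_\cA\big)\,\bE X^* .$$
\end{theor}

\proof
Put $\delta_k=\bE_{k-1}|X_k|-|X_{k-1}|\ge0$ and $S=\sum\delta_k$. By telescoping,
$\bE S=\|X\|_{L^1}\le\bE X^*$. Fix $k$ and let
$$v=X_{k-1}+\Delta Y_k=X_k-\Delta B_k .$$
Since $Q_{k-1}X_{k-1}=0$,
$$
|Q_{k-1}\Delta Y_k|^2=|v|^2-\langle v,e_{k-1}\rangle^2
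\le2|v|\,\big(|v|-\langle v,e_{k-1}\rangle\big).
$$
By \eqref{hyp} we have $|v|\le(1+A)\bE_{k-1}|X_k|=(1+A)(|X_{k-1}|+\delta_k)$, and this
bound is known at time $k-1$. The last factor above is non-negative, with conditional
expectation
$$\bE_{k-1}|v|-|X_{k-1}|\le\delta_k+\bE_{k-1}|\Delta B_k| .$$
Taking conditional expectations and summing over $k$, we obtain
$$
\sum\bE_{k-1}|Q_{k-1}\Delta Y_k|^2
\le2(1+A)\,(X^*+S)\Big(S+\sum\bE_{k-1}|\Delta B_k|\Big).
$$
Take square roots, integrate, and apply the Cauchy--Schwarz inequality.
\endproof

\section{Analytic Cut-off and Truncation}\label{trunc}

\subsubsection*{The Cut-off}

Fix $h\in H^1_0(\bT)$ and $\lambda>0$. Define
\begin{equation}\label{q}
M(\zeta)=\max\Big\{1,\frac{|h(\zeta)|}\lambda,\frac{|h(\bar\zeta)|}\lambda\Big\},
\qquad
\frac1{q(a)}=\int_\bT\frac{\zeta+a}{\zeta-a}\,M(\zeta)\,dm(\zeta),\quad|a|<1 .
\end{equation}
The real part of $1/q$ is the Poisson integral of $M$, hence at least $1$. So
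$q\in H^\infty$, and $q(0)=1/\int M$ lies in $(0,1]$. Put
$$p=1-|q|^2,\qquad\varepsilon=1-q(0)^2,\qquad I=\int|h|\,p .$$

\begin{lemma}\label{cut}
Almost everywhere on $\bT$,
\begin{equation}\label{q1}
|q|\le1/M,\qquad|1-q|^2\le p,\qquad q(\bar\zeta)=\overline{q(\zeta)} .
\end{equation}
Moreover,
\begin{equation}\label{q2}
\frac{\lambda\varepsilon}4\le\int(|h|-\lambda)_+\le I .
\end{equation}
\end{lemma}

\proof
In the disk we have $|q|\le1/\Re(1/q)$. The inequality $\Re(1/q)\ge1$ says that
$|q|^2\le\Re q$, that is, $|1-q|^2\le1-|q|^2$. Since $M(\bar\zeta)=M(\zeta)$, we also have
$q(\bar a)=\overline{q(a)}$. Radial limits give \eqref{q1}. Next,
$$
\varepsilon\le2(1-q(0))\le2\Big(\frac1{q(0)}-1\Big)=2\int(M-1)
\le\frac4\lambda\int(|h|-\lambda)_+ .
$$
Finally, $|h||q|^2\le|h|/M\le\lambda$, so that $|h|p\ge(|h|-\lambda)_+$.
\endproof

\subsubsection*{The Truncation}

Let $z,b\in\bC$. The function $(z+h(\zeta))\zeta$ has mean zero, while
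$\sigma(\zeta)\zeta$ has mean $2/\pi$. Hence
\begin{equation}\label{b}
|b|\le\frac\pi2\int|z+h-b\sigma| .
\end{equation}

\begin{theor}\label{onestep}
Let $h\in H^1_0(\bT)$ and $z\in\bC$. Define $q$ by \eqref{q} with $\lambda=60|z|$, and put
$$g=h-(1-q)^2h .$$
(For $z=0$ put $g=0$.) Then $g\in H^\infty_0(\bT)$, $|g|\le120|z|$, and for every $b\in\bC$,
\begin{equation}\label{quarter}
|z|+\frac14\int|h-g|\le\int|z+h-b\sigma| .
\end{equation}
\end{theor}

\proof
Put $f=z+h-b\sigma$ and $\delta=\int|f|-|z|\ge0$. If $z=0$, then \eqref{b} gives
$\int|h|\le\delta+|b|\le4\delta$. Let $z\ne0$. The function $g=(2-q)qh$ lies in
$H^1_0(\bT)$, and \eqref{q1} gives $|g|\le2\lambda$ and $\int|h-g|\le I$. It remains to
show that $I\le4\delta$.

The function $1-\Re(q^2)$ dominates $p\ge0$ and has integral $\varepsilon$. Since
$\Im(q^2)$ is odd, and $\sigma$ is even with mean zero,
$$
\int p\le\varepsilon,\qquad
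\Big|\int\sigma q^2\Big|=\Big|\int\sigma\,\big(1-\Re(q^2)\big)\Big|\le\varepsilon .
$$
Together with $p+|q|^2=1$ this gives
\begin{equation}\label{eta}
\eta:=\int p+\Big|\int\sigma q^2\Big|\le\min\{2\varepsilon,1\}.
\end{equation}
Now $\int hq^2=0$ and $\int q^2=1-\varepsilon$. Therefore
$$
|z|+\delta\ \ge\ \int|f|\,p+\Big|\int fq^2\Big|
\ \ge\ I-\varepsilon|z|+(1-\varepsilon)|z|-\eta|b| ,
$$
that is, $I\le\delta+2\varepsilon|z|+\eta|b|$. By \eqref{b} and \eqref{eta},
$$\eta|b|\le\frac\pi2\,\eta\,(|z|+\delta)\le\pi\varepsilon|z|+\frac\pi2\,\delta .$$
Inserting $\varepsilon\le4I/\lambda$ from \eqref{q2}, we find
\begin{equation}\label{key}
I\le\Big(1+\frac\pi2\Big)\delta+(2+\pi)\varepsilon|z|
\le2.6\,\delta+\frac{21|z|}\lambda\,I .
\end{equation}
The proof of \eqref{key} is valid for every $\lambda>0$. For $\lambda=60|z|$ it yields
$0.65\,I\le2.6\,\delta$, as required.
\endproof

\section{Davis and Garsia Inequalities}\label{davis}

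In this section $F$ is a Hardy martingale, $D$ is a dyadic martingale, and
$$X=F-D .$$
For fixed $k$ and $x\in\bT^{k-1}$ we have $X_k(x,\cdot)=z+h-b\sigma$, where
\begin{equation}\label{cond}
z=X_{k-1}(x),\qquad h=\Delta F_k(x,\cdot),\qquad b=d_{k-1}(x).
\end{equation}

\subsubsection*{The Decomposition and its Norm Estimates}

\begin{theor}\label{decomp}
There are Hardy martingales $G$ and $B$ with $F=G+B$ that satisfy \eqref{p1} and
\eqref{p2} with $C_0=120$.
\end{theor}

\proof
Apply Theorem \ref{onestep} to the data \eqref{cond}, and put $\Delta G_k(x,\cdot)=g$ and
$\Delta B_k(x,\cdot)=h-g$. These functions are jointly measurable, by the explicit formula
\eqref{q}, and they are dominated by $2|\Delta F_k|$. The two estimates of
Theorem \ref{onestep} are \eqref{p1} and \eqref{p2}.
\endproof

\begin{theor}\label{dgi}
Let $F=G+B$ be any splitting into Hardy martingales that satisfies \eqref{p1} and
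\eqref{p2}. Then \eqref{n1}, \eqref{n2} and \eqref{n3} hold, with $C$ depending only on $C_0$.
\end{theor}

\proof
Integrating \eqref{p2} and summing over $k$ gives $\|B\|_\cA\le4\|X\|_{L^1}$, which is
\eqref{n1}.

Put $Y=G-D$, so that $X=Y+B$. By \eqref{p1} and \eqref{b},
\begin{equation}\label{Y}
|\Delta Y_k|\le C_0|X_{k-1}|+\frac\pi2\,\bE_{k-1}|X_k|\le(C_0+2)\,\bE_{k-1}|X_k| .
\end{equation}
Apply Theorem \ref{transform} in $\bC=\bR^2$ with $e_k=\overline{w_k}$. Here
$|Q_kv|=|\Im(w_kv)|$, so
$$\|T(G-D)\|_\cP^2\le20(C_0+3)\,\|X\|_{L^1}\,\bE X^* .$$
With \eqref{classical} this is \eqref{n2}.

Finally let $K=\|F\|_{L^1}+\|D\|_{H^1}$ and $N=\|G\|_\cP$. Note that $N$ is finite by
\eqref{p1}. From \eqref{classical} and \eqref{n1} we get $\|X\|_{L^1}\le CK$ and
$$\|X\|_{H^1}\le2N+\|B\|_\cA+\|D\|_{H^1}\le2N+CK .$$
Also $\|T(D)\|_\cP\le\|D\|_\cP\le K$. Hence \eqref{conf} and \eqref{n2} give
$$
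N=\sqrt2\,\|T(G)\|_\cP\le CK^{1/2}(N+K)^{1/2}+\sqrt2\,K\le\frac N2+C'K .
$$
This proves \eqref{n3}.
\endproof

The proof of the main result of \cite{m2} is now complete. We turn to its application.

\subsubsection*{Two Copies with the Same Signs}

\begin{theor}\label{strong}
Under the hypotheses of Theorem \ref{dgi},
$$\|G\|_\cP^2\le C\,\|X\|_{L^1}\,\bE X^* .$$
In particular, \eqref{n4} holds.
\end{theor}

A single increment $g-b\sigma$, with $g\in H^2_0(\bT)$ non-zero, can take all its values on
one real line. The next lemma shows that a pair of such increments with the same $b$
cannot. Consider the probability measure
$$d\nu(y,y')=\big(1+\sigma(y)\sigma(y')\big)\,dm(y)\,dm(y')$$
on $\bT^2$. Both of its marginals equal $m$, and $\sigma(y)=\sigma(y')$ holds $\nu$-almost
everywhere.

\begin{lemma}\label{two}
Let $g_1,g_2\in H^2_0(\bT)$, $b\in\bC$, and
$$V(y,y')=\big(g_1(y)-b\sigma(y),\ g_2(y')-b\sigma(y')\big).$$
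Let $e$ be a unit vector in $\bC^2=\bR^4$, and let $Q$ be the orthogonal projection with kernel
$\bR e$. Then $\|g_1\|_2\le4\|QV\|_{L^2(\nu)}$.
\end{lemma}

\proof
Write $e=(\alpha_1,\alpha_2)$ and $R=\|QV\|_{L^2(\nu)}$. Every real linear map $\ell$ with
$\ell(e)=0$ satisfies $\|\ell(V)\|_{L^2(\nu)}\le\|\ell\|R$. We use two such maps.

\paragraph{Step 1.}
Write $g_j=\mu_j\sigma+r_j$ with $\mu_j=\int g_j\sigma$, so that $\int r_j=\int r_j\sigma=0$.
If $|w|=1$ and $w\mu_j$ is real, then $\Im(wg_j)=\Im(wr_j)$. Hence
$\|g_j\|_2\le\sqrt2\|r_j\|_2$ by \eqref{conf}. The map $\ell(v)=\alpha_2v_1-\alpha_1v_2$ has
norm $1$, and for some constant $c$,
$$\ell(V)=\alpha_2r_1(y)-\alpha_1r_2(y')+c\,\sigma(y)\qquad\nu\text{-a.e.}$$
The three terms are orthogonal in $L^2(\nu)$. Thus
$$
R^2\ge|\alpha_2|^2\|r_1\|_2^2+|\alpha_1|^2\|r_2\|_2^2\ge\frac12\min_j\|g_j\|_2^2 .
$$

\paragraph{Step 2.}
Now choose $w$ with $|w|=1$ so that $w(\alpha_1-\alpha_2)$ is real. The map
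$\ell(v)=\Im(w(v_1-v_2))$ has norm $\sqrt2$, and
$$\ell(V)=\Im(wg_1(y))-\Im(wg_2(y'))\qquad\nu\text{-a.e.}$$
By \eqref{conf} and the triangle inequality, $\big|\,\|g_1\|_2-\|g_2\|_2\big|\le2R$.
Together with Step 1 this gives $\|g_1\|_2\le(2+\sqrt2)R$.
\endproof

\paragraph{Proof of Theorem \ref{strong}.}
Let the pairs $(x_k,x_k')$, $k\in\bN$, be independent with law $\nu$. Let $\widetilde\bE_k$
denote conditional expectation given the first $k$ pairs. Since $\nu$ has marginals $m$,
we have $\widetilde\bE_k[\Phi(x)]=(\bE_k\Phi)(x)$ for $\Phi\in L^1(\bT^\bN)$, and likewise for
$x'$. So each complex martingale $Z$ on $\bT^\bN$ gives a martingale
$$\widetilde Z_k=\big(Z_k(x),Z_k(x')\big)$$
with values in $\bC^2$. With $Y=G-D$ we have $\widetilde X=\widetilde Y+\widetilde B$, and by
\eqref{Y},
$$|\Delta\widetilde Y_k|\le2(C_0+2)\,\widetilde\bE_{k-1}|\widetilde X_k| .$$
Passing to the pair at most doubles each of $\|X\|_{L^1}$, $\|B\|_\cA$ and $\bE X^*$.
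Theorem \ref{transform}, applied to $\widetilde X$, and \eqref{n1} therefore give
$$\|Q(\widetilde Y)\|_\cP^2\le C\,\|X\|_{L^1}\,\bE X^* .$$
Almost surely $\sigma_j(x)=\sigma_j(x')$ for all $j$, so $d_{k-1}(x)=d_{k-1}(x')$. Once the
first $k-1$ pairs are fixed, $\Delta\widetilde Y_k$ thus has the form $V$ of Lemma \ref{two},
with $g_1=\Delta G_k(x_1,\dots,x_{k-1},\cdot)$. Consequently
$$
(\bE_{k-1}|\Delta G_k|^2)(x)\le16\,\widetilde\bE_{k-1}|Q_{k-1}\Delta\widetilde Y_k|^2 ,
$$
and $\|G\|_\cP\le4\|Q(\widetilde Y)\|_\cP$.
\endproof

\subsubsection*{The Distance Estimate revisited}

\begin{theor}[Bourgain \cite{b1}]
There is an absolute constant $C$ such that, for every Hardy martingale $F$ and every dyadic
martingale $D$,
$$\bE F^*+\|D\|_{L^1}\le C\|F-D\|_{L^1}.$$
\end{theor}

\proof
The sequence $\bE_\cD F_k=\bE(F_n\,|\,\sigma_1,\dots,\sigma_k)$ is a dyadic martingale. We first
use it as the perturbation, so that $X=F-\bE_\cD F$. Then $X^*\le F^*+\bE_\cD(F^*)$, whence
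$\|X\|_{L^1}\le\bE X^*\le2\,\bE F^*$. Split $F=G+B$ by Theorem \ref{decomp}. By
\eqref{classical}, \eqref{n1} and Theorem \ref{strong},
$$
\bE F^*\le C\big(\|G\|_\cP+\|B\|_\cA\big)\le C\|X\|_{L^1}^{1/2}(\bE F^*)^{1/2}.
$$
Since $\bE F^*$ is finite, $\bE F^*\le C\|F-\bE_\cD F\|_{L^1}$.

For an arbitrary dyadic $D$ we have $F-\bE_\cD F=(F-D)-\bE_\cD(F-D)$. So
$\bE F^*\le2C\|F-D\|_{L^1}$. Finally, $\|D\|_{L^1}\le\bE F^*+\|F-D\|_{L^1}$.
\endproof

\section{Appendix. The Stopping Time Decomposition}

In the introduction of \cite{m2}, the estimates \eqref{p1}--\eqref{n3} are stated as an
existence theorem, and this is how they are applied. Theorems 4.3 and 4.4 there name a
specific $G$. We show that \eqref{key} covers this choice too.

Let $(W_t)$ be complex Brownian motion started at $0$, and let $\tau$ be its exit time from
the disk. For $h\in H^1_0(\bT)$ and $z\in\bC$, the truncation used in \cite{m2} is
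$$
g(\zeta)=\bE\big(h(W_\rho)\,\big|\,W_\tau=\zeta\big),\qquad
\rho=\tau\wedge\inf\{t<\tau:|h(W_t)|>C_0|z|\}.
$$
Plainly $|g|\le C_0|z|$, and $g\in H^\infty_0(\bT)$ by Varopoulos \cite{var}.

\begin{prop}
If $C_0\ge10^5$, this function $g$ satisfies \eqref{quarter} for all $b\in\bC$. Hence the
resulting splitting $F=G+B$ satisfies \eqref{p1}--\eqref{n4}.
\end{prop}

\proof
If $z=0$ or $h=0$, then $g=0$ as in Theorem \ref{onestep}. Assume that neither vanishes,
and let $\delta=\int|z+h-b\sigma|-|z|$. Put
$$E=\{\rho<\tau\},\qquad J=\bE\big(|h(W_\tau)|1_E\big).$$
On $E$ we have $|h(W_\rho)|=C_0|z|$. Given the path up to time $\rho$, the law of $W_\tau$ is
harmonic measure at $W_\rho$. Hence $C_0|z|\,\bP(E)\le J$. With $\lambda=300|z|$, the estimates
\eqref{q2} and \eqref{key} give $\int(|h|-\lambda)_+\le2.8\,\delta$. Therefore
$$J\le2.8\,\delta+\lambda\bP(E)\le2.8\,\delta+0.003\,J,$$
and $J\le2.81\,\delta$.

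Use Riesz factorization to write $h=uv$ with $u,v\in H^2$ and $|u|^2=|v|^2=|h|$ on $\bT$. For
$|a|<1$,
$$h-h(a)=(u-u(a))\,v+u(a)\,(v-v(a)).$$
Let $\omega$ be harmonic measure at $a$. With norms taken in $L^2(\omega)$,
$$
\int|h-h(a)|\,d\omega\le\big(\|u-u(a)\|+|u(a)|\big)\|v\|
\le\sqrt2\,\|u\|\,\|v\|=\sqrt2\int|h|\,d\omega .
$$
Applying this on $E$ with $a=W_\rho$, we obtain
$$\int|h-g|\,dm\le\bE\big(|h(W_\tau)-h(W_\rho)|1_E\big)\le\sqrt2\,J\le4\delta .$$
This is \eqref{quarter}. With the data \eqref{cond} we get \eqref{p1} and \eqref{p2}, and
Theorems \ref{dgi} and \ref{strong} give the rest.
\endproof

\end{document}
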